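\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof : }}
\newcommand{\qed}{{\sc Q.e.d.}\medskip}
\newcommand{\X}{\mathbb X}
\newcommand{\RR}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Area}{\operatorname{Area}}
\begin{document}
\title{Convex Projective Surfaces and\\ Global Uniqueness of Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this article we find all the closed minimal submanifolds, of dimension at least two, of the locally symmetric space attached to a convex projective surface. There is only one. We also prove that it is calibrated, and we obtain both results for arbitrary convex domains, with no group acting.

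Let $\X=SL(3,\RR)/SO(3)$. By the work of Cheng and Yau, a properly convex domain $\Omega\subset\mathbb{RP}^2$ determines a hyperbolic affine sphere. Its {\em Blaschke lift} is a minimal surface $\Sigma_\Omega$ in $\X$. Let $S$ be a closed oriented surface of genus at least two, and let $\rho:\pi_1(S)\to SL(3,\RR)$ be a Hitchin representation. By Choi and Goldman \cite{CG}, $\rho$ acts freely, properly and cocompactly on such a domain. We write
$$
M_\rho=\rho(\pi_1(S))\backslash\X,\qquad \Sigma_\rho=\rho(\pi_1(S))\backslash\Sigma_\Omega .
$$
Our starting point is the following consequence, drawn in \cite{L1}, of the parametrisation of convex structures by cubic differentials \cite{L1,Lo}.

\begin{theorem}{\sc[Labourie]}\label{lab}
Among the surfaces whose inclusion in $M_\rho$ is a homotopy equivalence, $\Sigma_\rho$ is the only minimal one.
\end{theorem}

Similar theorems hold for the other Hitchin and maximal representations in rank two \cite{Sc,L2,CTT}. They fail in rank three and more \cite{Ma,SS}, although cyclic surfaces remain infinitesimally rigid \cite{L2,CTW,LZ}. These uniqueness theorems fix the topology and the homotopy class of the competing surface. The hypothesis matters in the proof of Theorem \ref{lab}: it places the Higgs bundle of the competitor in the Hitchin section.

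\subparagraph{Global uniqueness.}
We remove the hypothesis. The theorem is stated for stationary rectifiable varifolds. These include all properly immersed minimal submanifolds without boundary, orientable or not, and all proper branched minimal surfaces.

\begin{theorem}\label{unique}
Let $\Omega\subset\mathbb{RP}^2$ be any properly convex domain. A non zero stationary rectifiable varifold in $\X$, of dimension at least two, whose support stays at bounded distance from $\Sigma_\Omega$, is a constant multiple of $\Sigma_\Omega$.
\end{theorem}

\begin{coro}\label{closed}
Let $\rho$ be a Hitchin representation in $SL(3,\RR)$. Every non constant conformal harmonic map from a closed Riemann surface to $M_\rho$ is a branched covering of $\Sigma_\rho$. Moreover, $M_\rho$ contains no closed minimal submanifold of dimension three or four.
\end{coro}

Theorem \ref{unique} is a uniqueness theorem for an asymptotic Plateau problem in higher rank. It requires no regularity of $\partial\Omega$. The proof uses neither Higgs bundles nor Theorem \ref{lab}.

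\subparagraph{A two-convex core.}
For almost Fuchsian hyperbolic manifolds, a statement like Corollary \ref{closed} comes from the mean convexity of equidistant surfaces \cite{U}. In higher codimension one would first look for convex barriers. By Kleiner--Leeb \cite{KL} and Quint \cite{Q}, however, $M_\rho$ has no convex exhaustion when $\rho$ is Zariski dense. We show that the next weaker property, two-convexity in the sense of \cite{HL2}, always holds.

\begin{theorem}\label{convex}
For every properly convex domain $\Omega$ there is a smooth function $F:\X\to[0,\infty[$, invariant under the automorphisms of $\Omega$, such that
\begin{itemize}
\item $F$ vanishes exactly on $\Sigma_\Omega$ and has no other critical point,
\item $F$ is bounded on a set if and only if this set is at bounded distance from $\Sigma_\Omega$,
\item outside $\Sigma_\Omega$, the trace of $\Hess F$ on every 2-plane of $\ker dF$ is positive.
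\end{itemize}
\end{theorem}

\subparagraph{Calibrations.}
A {\em calibration} is a closed form of comass one \cite{HL1}. The space $\X$ carries no invariant 2-form, but it has many calibrations.

\begin{theorem}\label{calib}
Every $\Sigma_\Omega$ is calibrated by a smooth 2-form on $\X$. If $\rho$ is a Hitchin representation, a compactly supported real 2-cycle in $M_\rho$ homologous to $d\cdot\Sigma_\rho$ has mass at least $|d|\Area(\Sigma_\rho)$. Equality holds only for $d\cdot\Sigma_\rho$.
\end{theorem}

Theorem \ref{maximal} gives the same conclusion for all maximal representations in $SO_0(2,n+1)$.

\subparagraph{Earlier ideas and open cases.}
Tsai and Wang \cite{TW} used a calibration and a two-convex barrier to prove the uniqueness of the minimal sphere in the Atiyah--Hitchin manifold, and our general plan is the same. Their barrier is a distance function. Ours is the logarithm of a Jacobian, a type of quantity used by Wang \cite{W} for graphs. It comes from a fibration of $\X$ with fibres of codimension two. For maximal representations, related fibrations appear in \cite{CTT} and in Davalo's work \cite{D}.

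We do not prove the analogue of Theorem \ref{unique} for $SO_0(2,n+1)$. We obtain nothing for $G_2$, nor for cyclic surfaces in rank at least three.

\subparagraph{Appendices.}
Appendix A proves a universal bound for the derivative of the Pick invariant. Appendix B checks an elementary inequality. Both are used for Theorem \ref{convex}.

\section{Affine spheres and the symmetric space}

\subsection{First definitions}

We view $\X$ as the space of Euclidean structures of volume 1 on $\RR^3$. If $\mathcal R$ is a moving frame of $\RR^3$, orthonormal for a moving point $p\in\X$, the velocity of $p$ is represented by the symmetric part $\psi$ of $\mathcal R^{-1}\dot{\mathcal R}$. The metric is $\tr(\psi^2)$. The geodesics have frames $\mathcal R\exp(s\psi)$, so the endomorphism $\mathcal R\psi\mathcal R^{-1}$ of $\RR^3$ is constant along a geodesic.

We use the following form of the Cheng--Yau theorem (\cite{CY2,CY3}; see \cite{Lo2} for its history). {\em The convex cone over $\Omega$ contains a unique properly embedded hyperbolic affine sphere $H$ which is asymptotic to its boundary and whose affine normal is the position vector $u$. The Blaschke metric $g$ of $H$ is complete.}

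Let $D$ be the Levi-Civita connection of $g$. For tangent vector fields $Y$ and $Z$, the ordinary derivative in $\RR^3$ is
\begin{equation}\label{structure}
\partial_YZ=D_YZ+A(Y)Z+g(Y,Z)u .
\end{equation}
The {\em Pick invariant} $A$ is the real part of a holomorphic cubic differential. In an oriented orthonormal basis $(e_1,e_2)$ we write
$$
A(\xi)=\begin{pmatrix}P&Q\\ Q&-P\end{pmatrix},\qquad P=a\xi_1+b\xi_2,\quad Q=b\xi_1-a\xi_2,\quad \alpha^2=a^2+b^2 .
$$
Thus $P^2+Q^2=\alpha^2(\xi_1^2+\xi_2^2)$. The curvature of $g$ is $-1+2\alpha^2$. The quadratic form
$$
B(\xi)=g\big((D_\xi A)(\xi)e_1,e_1\big)
$$
is trace free. We denote its eigenvalues by $\pm\beta$, with $\beta\geq0$. Appendix A shows that
\begin{equation}\label{pick}
2\alpha^2\leq1,\qquad \beta\leq\tfrac98(1-2\alpha^2).
\end{equation}

The {\em Blaschke lift} $h:H\to\X$ sends $x$ to the Euclidean structure for which $\mathcal R_0=(e_1,e_2,u)$ is orthonormal. Its image is $\Sigma=\Sigma_\Omega$. We index the three vectors of a frame by $1,2,0$.

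\subsection{A fibration over the affine sphere}

Let $\sigma$ be a symmetric endomorphism of $T_xH$. Put
$$
V=\begin{pmatrix}\sigma&0\\0&0\end{pmatrix}-\frac{\tr\sigma}{3}\,{\rm Id},
$$
and let $p(x,\sigma)\in\X$ be the point for which $\mathcal R_0e^V$ is orthonormal.

\begin{proposition}
The map $(x,\sigma)\mapsto p(x,\sigma)$ is a diffeomorphism onto $\X$.
\end{proposition}

\proof For fixed $x$, the map parametrises the Euclidean structures for which $u(x)$ is orthogonal to $T_xH$. They form a totally geodesic copy of $\mathbb H^2\times\RR$. A point $p$ belongs to this set exactly when $x$ is a critical point of the function $p(u,u)$ on $H$. This function is proper. By (\ref{structure}), its Hessian at a critical point is $2p(du,du)+2p(u,u)g$, which is positive definite. Since $H$ is connected, there is exactly one critical point. It depends smoothly on $p$ by the implicit function theorem. \qed

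We write $\pi(p)=x$. Then $\pi\circ h={\rm Id}$ and $\Sigma=\{\sigma=0\}$.

\subsection{Tangent vectors}

At a given point of $\X$, choose $(e_1,e_2)$ so that $\sigma={\rm diag}(s_1,s_2)$, and set
$$
c_i=\cosh s_i,\quad t_i=\tanh s_i,\quad m=c_1c_2,\quad\delta=s_1-s_2,\quad\tau=t_1-t_2 .
$$
We have $\sinh\delta=m\tau$ and $\cosh\delta=m(1-t_1t_2)$.

Consider a curve through this point. Let $\xi$ be the velocity of its projection to $H$, and extend $(e_1,e_2)$ by parallel transport. By (\ref{structure}),
$$
\mathcal R_0^{-1}\dot{\mathcal R}_0=T=\begin{pmatrix}A(\xi)&\xi\\ \xi^t&0\end{pmatrix}.
$$
Hence $\psi$ is the symmetric part of $e^{-V}Te^V+e^{-V}(e^V)^{\textstyle\cdot}$. Write $y_i=\psi_{i0}$ and $z=\psi_{12}$, and let $\dot s_i$ stand for the entry $\dot\sigma_{ii}$. We find
\begin{equation}\label{psi}
y_i=c_i\xi_i,\qquad z=Q\cosh\delta+\frac{\sinh\delta}{\delta}\,\dot\sigma_{12},\qquad \psi_{jj}=T_{jj}+\dot V_{jj}.
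\end{equation}
Quotients by $\delta$ are extended by continuity. With $w_i=\dot s_i/c_i$, the numbers $(y_1,y_2,z,w_1,w_2)$ are linear coordinates on the tangent space.

For an analytic function $f$, the derivative of $f(\sigma)$ has diagonal entries $f'(s_i)\dot s_i$. By (\ref{psi}), its off-diagonal entry is
\begin{equation}\label{fsigma}
\frac{f(s_1)-f(s_2)}{\delta}\,\dot\sigma_{12}=\frac{f(s_1)-f(s_2)}{\sinh\delta}\,(z-Q\cosh\delta).
\end{equation}

\section{Two-convexity}

This section proves Theorem \ref{convex} for the function
$$
F=\log\det\cosh\sigma=\log m .
$$
By (\ref{psi}), $e^{-F}$ is the Jacobian of $\pi:\X\to(H,2g)$. We first compute $\Hess F$. Its only term containing $DA$ is trace free in $\xi$. On a 2-plane, this term is therefore controlled by the failure of $d\pi$ to be conformal. We then bound this failure by the other terms.

\subsection{The Hessian}

\begin{proposition}\label{hessian}
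We have $dF=t_1\dot s_1+t_2\dot s_2$ and $\Hess F=\mathcal Q-\tau B(\xi)$, where
\begin{align*}
\mathcal Q={}&w_1^2+w_2^2+G+2\sum_i t_i(t_i+t_1+t_2)y_i^2+\tau(a^2t_1-b^2t_2)|\xi|^2\\
&+2\tau\,(at_1w_1y_1+bt_2w_2y_2+zL),\\
G={}&\frac2m\big((z^2+Q^2)\cosh\delta-2zQ\big),\qquad L=\frac{at_2y_2}{c_1}+\frac{bt_1y_1}{c_2}.
\end{align*}
\end{proposition}

\proof We work along a geodesic. The matrix $\Psi=e^V\psi e^{-V}$ represents a constant endomorphism in the frame $\mathcal R_0$, so
\begin{equation}\label{geodesic}
\dot\Psi+[T,\Psi]=0 .
\end{equation}
Let $X$ be the block diagonal matrix with blocks $\tanh\sigma$ and $-\tr\tanh\sigma$. Since $\psi_{ii}-\psi_{00}=\dot s_i+A(\xi)_{ii}$, we have at all times
$$
\dot F=\tr(\dot\sigma\tanh\sigma)=\tr(X\Psi)-\tr\big(A(\xi)\tanh\sigma\big).
$$
Differentiating again gives
\begin{equation}\label{second}
\ddot F=\tr([T,X]\Psi)+\tr(\dot X\Psi)-\tr\big(A(\xi)(\tanh\sigma)^{\textstyle\cdot}\big)-\tau B(\xi)-\tau(a\dot\xi_1+b\dot\xi_2).
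\end{equation}
The first term is
$$
2\sum_{j<l}T_{jl}\psi_{jl}(X_{jj}-X_{ll})\sinh(V_{jj}-V_{ll})=2\sum_it_i(t_i+t_1+t_2)y_i^2+\frac2m\,zQ\sinh^2\delta .
$$
By (\ref{fsigma}), the second and third terms together give
$$
w_1^2+w_2^2+\frac2m(z\cosh\delta-Q)(z-Q\cosh\delta).
$$
The parts of these two expressions which contain $z$ and $Q$ add up to $G$.

It remains to compute $\dot\xi$. The off-diagonal blocks of $\Psi$ are the column $e^{\sigma}y$ and the row $(e^{-\sigma}y)^t$, where $y=(\cosh\sigma)\xi$. Adding the two corresponding equations of (\ref{geodesic}), we get
$$
\big((\cosh^2\sigma)\xi\big)^{\textstyle\cdot}=-\tfrac12A(\xi)(\sinh2\sigma)\xi+z\sinh\delta\begin{pmatrix}\xi_2\\-\xi_1\end{pmatrix}.
$$
By (\ref{fsigma}), the first component reads
\begin{multline*}
c_1^2\dot\xi_1+2c_1^2t_1\dot s_1\xi_1+\sinh(s_1+s_2)(z-Q\cosh\delta)\xi_2\\
=-c_1^2t_1P\xi_1-c_2^2t_2Q\xi_2+z\xi_2\sinh\delta .
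\end{multline*}
Now $\sinh(s_1+s_2)\cosh\delta=c_1^2t_1+c_2^2t_2$ and $Q\xi_2-P\xi_1=-a|\xi|^2$. This yields the first formula below. The second follows in the same way from $Q\xi_1+P\xi_2=b|\xi|^2$:
$$
\dot\xi_1=-2t_1w_1y_1-\frac{2t_2y_2z}{c_1}-at_1|\xi|^2,\qquad
\dot\xi_2=-2t_2w_2y_2-\frac{2t_1y_1z}{c_2}+bt_2|\xi|^2 .
$$
Substitute them in (\ref{second}). \qed

We need two lower bounds for $G$. Minimising in $Q$ gives
\begin{equation}\label{G1}
G\geq\frac{2\tau^2z^2}{1-t_1t_2}\geq\tau^2z^2 .
\end{equation}
For complex $z$ and $Q$, the Hermitian extension of $G$ satisfies
\begin{equation}\label{G2}
G=\frac{\cosh\delta+1}{m}|z-Q|^2+\frac{\cosh\delta-1}{m}|z+Q|^2\geq2|\tau|\,|z^2-Q^2| .
\end{equation}

\subsection{Planes tangent to a level set}

The next statement is algebraic. It concerns the formulas (\ref{psi}) and those of Proposition \ref{hessian}, whether or not their parameters come from an affine sphere.

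\begin{proposition}\label{positive}
Assume that $(s_1,s_2)\neq0$ and that $a,b,B$ satisfy (\ref{pick}). Then $\tr_\Pi\Hess F>0$ for every 2-plane $\Pi\subset\ker dF$.
\end{proposition}

We may exchange the indices 1 and 2. We may also change simultaneously the signs of $s_i,w_i,z,a,b$ and $B$, since this preserves the metric, $dF$ and $\Hess F$. So we assume from now on that
$$
t_1=t\in\,]0,1[,\qquad t_2=rt,\quad -1\leq r\leq1 .
$$
Then $\tau=t(1-r)\geq0$, and $\dot s_1=-r\dot s_2$ on $\ker dF$.

Let $(\psi',\psi'')$ be an orthonormal basis of $\Pi$. We evaluate all linear forms on $\psi=\psi'+i\psi''$. The trace on $\Pi$ of a quadratic form is then the value at $\psi$ of its Hermitian extension. Put
$$
\eta=|\xi_1^2+\xi_2^2| .
$$
Let $N$ be the real $2\times2$ matrix with columns $\xi'$ and $\xi''$. Then $\eta$ is the difference of the eigenvalues of $N^tN$, hence also of those of $NN^t$. It follows that
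\begin{equation}\label{gap}
|\tr_\Pi B|\leq\beta\eta,\qquad |\xi_2|^2\leq|\xi_1|^2+\eta,\qquad |P|^2\leq\alpha^2(|\xi_1|^2+\eta).
\end{equation}

\subsubsection{The conformal defect}

\begin{lemma}\label{defect}
We have $\tau\eta\leq\tr_\Pi\mathcal N$, where
$$
\mathcal N=t^2(1-r)\big(t(1-r^2)+\alpha^2(1-t^2)\big)y_1^2+\tfrac12G+kw_2^2,\qquad k=\frac{7+3r-3r^2-7r^3}{12}.
$$
\end{lemma}

\proof The basis is orthonormal, so $\tr(\psi^2)=0$. By (\ref{psi}) and $\dot s_1=-r\dot s_2$, this means
$$
y_1^2+y_2^2+z^2+P^2-(1+r)P\dot s_2+\tfrac13(1+r+r^2)\dot s_2^2=0 .
$$
We substitute
\begin{align*}
y_1^2+y_2^2&=c_2^2(\xi_1^2+\xi_2^2)+c_2^2t^2(1-r^2)y_1^2,\\
z^2+P^2&=\alpha^2(\xi_1^2+\xi_2^2)+z^2-Q^2,
\end{align*}
and obtain
$$
(c_2^2+\alpha^2)\eta\leq c_2^2t^2(1-r^2)|y_1|^2+|z^2-Q^2|+(1+r)|P\dot s_2|+\tfrac13(1+r+r^2)|\dot s_2|^2 .
$$
By (\ref{gap}),
$$
(1+r)|P\dot s_2|\leq t|P|^2+\frac{(1+r)^2}{4t}|\dot s_2|^2\leq\alpha^2\eta+t\alpha^2|\xi_1|^2+\frac{(1+r)^2}{4t}|\dot s_2|^2 .
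$$
Cancel $\alpha^2\eta$ and multiply by $\tau/c_2^2$. The lemma then follows from (\ref{G2}), from $c_2\geq1$, from $|\xi_1|^2=(1-t^2)|y_1|^2$, and from
$$
\tfrac14(1-r)(1+r)^2+\tfrac t3(1-r^3)\leq k .
$$
\qed

\subsubsection{Proof of Proposition \ref{positive}}

Let $\mu=\frac25$ if $-\frac7{10}\leq r<0$, and let $\mu=0$ otherwise. Put
$$
\Lambda=\tfrac98(1-2\alpha^2)+\mu,\qquad\theta_1=1-k\Lambda,\qquad\theta_2=1-\tfrac12\Lambda .
$$
Consider the real quadratic form
$$
\mathcal S=\mathcal Q+\mu t\tau(\xi_2^2-\xi_1^2)-\Lambda\mathcal N .
$$
By (\ref{gap}), Lemma \ref{defect} and (\ref{pick}),
\begin{equation}\label{compare}
\tr_\Pi\mathcal S\leq\tr_\Pi\mathcal Q+(\mu-\Lambda)\tau\eta\leq\tr_\Pi\mathcal Q-\beta\tau\eta\leq\tr_\Pi\Hess F .
\end{equation}
In $\mathcal S$, the terms $w_1^2$, $w_2^2$ and $G$ have coefficients $1$, $\theta_1$ and $\theta_2$. These are positive by Lemma \ref{numerical}. We use (\ref{G1}) and complete the squares in $w_1$, $w_2$ and $z$. We also use
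$$
a^2-rb^2\geq-r\alpha^2,\qquad L^2\leq\alpha^2t^2\big((1-r^2t^2)y_1^2+r^2(1-t^2)y_2^2\big).
$$
The result is $\mathcal S\geq t^2(C_1y_1^2+C_2y_2^2)$, with
\begin{align}
C_1={}&4+2r-(1-r)(\mu+r\alpha^2)(1-t^2)-\alpha^2t^2(1-r)^2-\frac{\alpha^2}{\theta_2}(1-r^2t^2)\notag\\
&-\Lambda(1-r)\big(t(1-r^2)+\alpha^2(1-t^2)\big),\label{C1}\\
C_2={}&4r^2+2r+(1-r)(\mu-r\alpha^2)(1-r^2t^2)\notag\\
&-\frac{\alpha^2}{\theta_1}t^2r^2(1-r)^2-\frac{\alpha^2}{\theta_2}r^2(1-t^2).\label{C2}
\end{align}
Lemma \ref{numerical} gives $C_1>0$ and $C_2\geq0$. So $\mathcal S\geq0$, and $y_1$ vanishes on the kernel of $\mathcal S$. On the subspace $y_1=y_2=0$, the form
$$
\mathcal S=w_1^2+\theta_1w_2^2+2\theta_2(1-t_1t_2)z^2
$$
is positive definite. The kernel therefore has dimension at most one. Hence $\tr_\Pi\mathcal S>0$, and we conclude by (\ref{compare}). \qed

\subsubsection{Proof of Theorem \ref{convex}}

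The function $F$ is invariant because $H$ is unique. The first property follows from the formula for $dF$, and the third is Proposition \ref{positive}.

For the second, $F$ is bounded on a set exactly when $d(p,h\pi(p))^2=\tr V^2$ is. By (\ref{psi}) and (\ref{pick}), we have $|\xi|^2\leq\frac12\tr\psi^2$ and $\tr T^2\leq3|\xi|^2$. So $h\circ\pi$ is a Lipschitz retraction onto $\Sigma$, and $d(p,h\pi(p))$ is comparable to $d(p,\Sigma)$. \qed

\section{Uniqueness of minimal submanifolds}

\subsection{Proof of Theorem \ref{unique}}

Let $Z$ be the support of the varifold and let $n\geq2$ be its dimension. The number $F_0=\sup_ZF$ is finite. Suppose that $F_0>0$, and put $U=\{F_0/2\leq F\leq F_0\}$.

In the coordinates $\psi_{jl}$, the forms $dF$ and $\Hess F$ depend continuously on $(s_1,s_2,a,b,B)$. On $U$, these parameters lie in a compact set on which Proposition \ref{positive} holds. We have
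$$
\Hess e^{\lambda F}=\lambda e^{\lambda F}(\Hess F+\lambda\,dF^2).
$$
By compactness of the parameters and of the Grassmannian, there are $\lambda,\epsilon>0$ such that $\tr_\Pi\Hess e^{\lambda F}\geq\epsilon$ for {\em every} 2-plane $\Pi$ at every point of $U$.

Choose $o\in Z$ with $F(o)>F_0/2$. The function $\ell=\sqrt{1+d(o,\cdot)^2}$ is proper. It has bounded Hessian, since $\X$ is simply connected with bounded nonpositive curvature. Put $f=e^{\lambda F}-\epsilon'\ell$ and $f_0=e^{\lambda F_0/2}$. For $\epsilon'>0$ small, we have $f(o)>f_0$, and $\Hess f$ has positive trace on all 2-planes over $U$. It then has positive trace on all $n$-planes over $U$. The set $Z\cap\{f\geq f_0\}$ is compact and contained in $U$.

Let $\chi$ be smooth and nondecreasing, and vanish exactly on $]-\infty,f_0]$. The field $\chi(f)\nabla f$ has compact support along $Z$. Its divergence on an $n$-plane $\Pi$ is
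$$
\chi(f)\tr_\Pi\Hess f+\chi'(f)\,\big|df_{|\Pi}\big|^2 .
$$
This is nonnegative on $Z$ and positive near $o$, which contradicts stationarity.

Thus $Z\subset\Sigma$. As the varifold is rectifiable and non zero, $n=2$ and the varifold is given by a multiplicity function on $\Sigma$. Testing against fields tangent to $\Sigma$ shows that this function has zero distributional gradient. It is therefore constant. \qed

\subsection{Proof of Corollary \ref{closed}}

A closed minimal submanifold of $M_\rho$, or a closed branched minimal surface, lifts to a stationary rectifiable varifold at bounded distance from $\Sigma_\Omega$. So it has dimension two and lies in $\Sigma_\rho$. A non constant conformal harmonic map between closed Riemann surfaces is holomorphic or antiholomorphic, hence a branched covering. \qed

\section{An interpretation by calibrations}\label{sec:calib}

\subsection{An Euler form}

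Let $\nu$ be the pull-back by $\pi$ of the area form of $g$. Consider the oriented plane bundle over $\X$ whose fibre at $p$ is $T_{\pi(p)}H\subset\RR^3$, with the metric $p$.

Write the Maurer--Cartan form of a local frame $\mathcal R_0e^V$ as $\vartheta+\psi$, with $\vartheta$ antisymmetric. Then $\vartheta_{12}$ is a connection form for this bundle. So $e=-d\vartheta_{12}$ is a globally defined closed form. We set
$$
\omega=3\nu-e .
$$

\begin{proposition}\label{comass}
The form $\omega$ has comass one and restricts to the area form of $\Sigma$. Outside $\Sigma$, the only planes it calibrates are the tangent planes to the hyperbolic factors of the fibres of $\pi$.
\end{proposition}

\proof We compute at a point where $\sigma$ is diagonal. There $\vartheta_{i0}=-\xi_i\sinh s_i$. The Maurer--Cartan equation gives
\begin{align*}
e&=(\psi_{11}-\psi_{22})\wedge z+y_1\wedge y_2-\sinh s_1\sinh s_2\;\xi_1\wedge\xi_2\\
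&=(\psi_{11}-\psi_{22})\wedge z+\nu\cosh\delta .
\end{align*}
Hence
$$
\omega=C\,(\sqrt2\,y_1)\wedge(\sqrt2\,y_2)+(\sqrt2\,z)\wedge\frac{\psi_{11}-\psi_{22}}{\sqrt2},\qquad
C=\frac{3-\cosh\delta}{\cosh\delta+\cosh(s_1+s_2)} .
$$
The four 1-forms in this formula are orthonormal. Moreover $-1<C\leq1$, and $C=1$ only when $\sigma=0$. This gives the comass and the last assertion.

On $\Sigma$ we have $z=Q$ and $\psi_{11}-\psi_{22}=2P$. So $\omega=2(1+\alpha^2)\nu$, which is the area form of the induced metric $2(1+\alpha^2)g$. \qed

\subsection{Proof of Theorem \ref{calib}}

The first assertion is Proposition \ref{comass}. The form $\omega$ descends to $M_\rho$. Let $\mathcal T$ be a cycle as in the statement. We may assume $d\geq0$. Then
$$
{\rm mass}(\mathcal T)\geq\mathcal T(\omega)=d\Area(\Sigma_\rho).
$$

Suppose equality holds. Almost everywhere, the orienting 2-vector of $\mathcal T$ is then a convex combination of calibrated planes. Call {\em leaves} the hyperbolic factors of the fibres, oriented by $\omega$. Let $J$ be their complex structure, extended by zero on the orthogonal complement. Put
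$$
W(p)=d(p,h\pi(p))^2,\qquad\zeta=-W\,dW\circ J .
$$
The function $W$ is smooth, and it is strictly convex on each leaf. For a non zero vector $v$ tangent to a leaf,
$$
d\zeta(v,Jv)=dW(v)^2+dW(Jv)^2+W\big(\Hess W(v,v)+\Hess W(Jv,Jv)\big).
$$
So $d\zeta$ is positive on every calibrated plane outside $\Sigma$. At the points of $\Sigma$, the form $\zeta$ vanishes to third order, so $d\zeta=0$ there. Since $\mathcal T(d\zeta)=0$, the cycle is supported in $\Sigma_\rho$. By the constancy theorem \cite[4.1.31]{F}, it is a multiple of $\Sigma_\rho$. \qed

\section{Maximal representations}

Let $n\geq1$ and let $\mathbb H^{2,n}$ be the quadric $\langle u,u\rangle=-1$ in $\RR^{2,n+1}$. The symmetric space $\mathbb Y$ of $SO_0(2,n+1)$ is the space of positive 2-planes, which we orient continuously. Let $H\subset\mathbb H^{2,n}$ be a connected spacelike surface, with complete induced metric and zero mean curvature. Its {\em Gauss map} $h:H\to\mathbb Y$ is $h(x)=T_xH$.

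Every maximal representation of $\pi_1(S)$ acts freely, properly and cocompactly on such a surface, taken up to the sign of $u$. This is proved in \cite{CTT}; see \cite{BS} for $n=1$.

\begin{theorem}\label{maximal}
The surface $h(H)$ is calibrated by a smooth 2-form on $\mathbb Y$. For a maximal representation, the last two assertions of Theorem \ref{calib} hold for the quotient of $h(H)$.
\end{theorem}

\proof Let $p\in\mathbb Y$. Since $p^\perp$ is negative definite, the orthogonal projection $H\to p$ does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. We orient $H$ by it. Let $\pi(p)\in H$ be the point sent to $0$. Then $\pi$ is smooth and $\pi\circ h={\rm Id}$. The fibres $\{p\perp u\}$ of $\pi$ are totally geodesic complex hypersurfaces.

Take an oriented orthonormal frame $(e_1,e_2)$ of $p$, and an orthonormal frame $(f_0,\ldots,f_n)$ of $p^\perp$ with $f_0=u(\pi(p))$. The forms $\psi_{ji}=\langle de_i,f_j\rangle$ are an orthonormal coframe of $\mathbb Y$. The K\"ahler form is $\omega_0=\sum_j\psi_{j1}\wedge\psi_{j2}$.

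Let $\nu$ be the pull-back by $\pi$ of the area form of $H$. Since $\psi_{0i}=-\langle e_i,du\rangle$, we have $\psi_{01}\wedge\psi_{02}=m\nu$, where $m$ is the Jacobian of the projection $T_{\pi(p)}H\to p$. Here $m\geq1$, with equality only on $h(H)$. The closed form
$$
\omega=2\nu-\omega_0=\Big(\frac2m-1\Big)\psi_{01}\wedge\psi_{02}-\sum_{j\geq1}\psi_{j1}\wedge\psi_{j2}
$$
therefore has comass one. Outside $h(H)$, it calibrates only the complex lines tangent to the fibres, with the reversed orientation.

Along $h(H)$, the pair $(\psi_{01},\psi_{02})$ is a direct isometry from $TH$ to $\RR^2$. For $j\geq1$, the pair $(\psi_{j1},\psi_{j2})$ is a shape operator. Being symmetric and trace free, it is anticonformal. Hence $\omega$ restricts to the area form of $h(H)$.

The proof ends as in Section \ref{sec:calib}. The leaves are now the fibres of $\pi$, with the opposite complex structure. \qed

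\appendix
\section{Appendix: the derivative of the Pick invariant}

We use the following maximum principle of Cheng and Yau \cite{CY1}. {\em On a complete surface with curvature bounded below, let $\varphi$ be a continuous function. Assume that on $\{\varphi>0\}$ it is smooth and satisfies $\Delta\varphi\geq\epsilon\varphi^2$, with $\epsilon>0$ constant. Then $\varphi\leq0$.} It follows by applying the Omori--Yau principle to the bounded function $-(1+\varphi)^{-1/2}$ near its supremum over $\{\varphi>0\}$.

The first inequality below is due to Calabi \cite{Ca}. Since $\sqrt5/2<9/8$, the lemma implies (\ref{pick}).

\begin{lemma}
On $H$ we have $2\alpha^2\leq1$ and $\beta\leq\frac{\sqrt5}{2}(1-2\alpha^2)$.
\end{lemma}

\proof In an orthonormal frame, identify tangent vectors with complex numbers and put $q=\sqrt2(a-ib)$. Then $g(A(\xi)Y,Z)={\rm Re}(q\,\xi YZ)/\sqrt2$. Let $\kappa=|q|^2=2\alpha^2$. The curvature is $K=\kappa-1\geq-1$.

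The covariant operators $\partial=\frac12(D_1-iD_2)$ and $\bar\partial=\frac12(D_1+iD_2)$ respectively raise and lower the degree of a differential by one. In degree $j$ they satisfy
$$
\Delta=2(\partial\bar\partial+\bar\partial\partial),\qquad\bar\partial\partial-\partial\bar\partial=\tfrac j2K .
$$
We have $\bar\partial q=0$. Put $q'=\partial q$, so that $B(\xi)={\rm Re}(q'\xi^2)/\sqrt2$ and $\beta=|q'|/\sqrt2$. From $\bar\partial q'=\frac32Kq$ and $\partial K=q'\bar q$, we get
$$
\Delta\kappa=4|q'|^2-6\kappa(1-\kappa),\qquad\Delta q'=6\,\partial(Kq)+4Kq'=(16\kappa-10)q' .
$$
The maximum principle applied to $\kappa-1$ gives $\kappa\leq1$.

Now let $c=\sqrt{5/2}$ and $\varphi=|q'|-c(1-\kappa)$. Where $\varphi>0$ we have $q'\neq0$, and Kato's inequality gives
$$
\Delta\varphi\geq(16\kappa-10)|q'|+4c|q'|^2-6c\kappa(1-\kappa)=\big(6\kappa+4c|q'|\big)\varphi\geq4c\varphi^2 .
$$
Hence $\varphi\leq0$. \qed

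\section{Appendix: an elementary inequality}

\begin{lemma}\label{numerical}
Let $0<t<1$, $|r|\leq1$ and $\kappa=2\alpha^2\in[0,1]$. With the notation of (\ref{C1}) and (\ref{C2}), we have $\theta_1>0$, $\theta_2>0$, $C_1>0$ and $C_2\geq0$.
\end{lemma}

\proof For $r\geq0$ we have $12k\leq7+3r(1-r)\leq8$. For $r=-v\leq0$ we have $12k=7-v(3+3v-7v^2)$. This is at most $8$, and at most $7$ if $v\leq0.7$. So when $\mu=0$,
\begin{equation}\label{theta}
\theta_i\geq\frac{1+3\kappa}{4},\qquad\frac{\alpha^2}{\theta_i}\leq\frac{2\kappa}{1+3\kappa}\leq\frac{3+\kappa}{8}\leq\frac12 .
\end{equation}

{\em First case: $r\geq0$.} By (\ref{theta}),
$$
C_1\geq4-\tfrac18-\tfrac12-\tfrac12-\tfrac{27}{16}>0,\qquad C_2\geq4r^2+2r-\tfrac r2-r^2\geq0 .
$$

In the other two cases we write $r=-v$ and $\phi=(1+v)(1-v^2)$. On $[0,1]$ we have $\phi\leq32/27$. The function $\phi$ decreases for $v\geq1/3$, and $\phi(0.7)=0.867$. Each lower bound below is affine in $t^2$ and affine in $\kappa$. It is thus enough to examine it for $t,\kappa\in\{0,1\}$.

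\medskip
{\em Second case: $0.7<v\leq1$.} Here $\mu=0$. We have $\Lambda\phi\leq1-\kappa$ and $\Lambda\alpha^2(1+v)\leq9/32<0.3$. Hence
$$
C_1\geq4-2v-\tfrac\kappa2t^2(1+v)^2-\tfrac12(1-v^2t^2)-(1-\kappa)-0.3(1-t^2).
$$
The right hand side is at least $0.2$ for $t=0$. For $t=1$, it is at least $0.5$ if $\kappa=0$, and it equals $3-3v$ if $\kappa=1$. So $C_1\geq0.2(1-t^2)>0$. Next,
$$
\frac{C_2}{v}\geq4v-2+\tfrac\kappa2(1+v)(1-v^2t^2)-\tfrac{3+\kappa}8\,t^2v(1+v)^2-\tfrac v2(1-t^2).
$$
We check the right hand side.
\begin{itemize}
\item For $t=0$, it is at least $3.5v-2>0$.
\item For $t=\kappa=1$, it equals $(2v-1)\big(2-\frac12(1+v)^2\big)\geq0$.
\item For $t=1$ and $\kappa=0$, it equals $4v-2-\frac38v(1+v)^2$. This is concave in $v$, and positive at $v=0.7$ and at $v=1$.
\end{itemize}

{\em Third case: $0<v\leq0.7$.} Here $\mu=0.4$ and $\Lambda=(61-45\kappa)/40$. So $\theta_1\geq(53+315\kappa)/480$ and $\theta_2=(19+45\kappa)/80$. We deduce
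$$
\frac{\alpha^2}{\theta_1}\leq\frac{5+\kappa}{9},\qquad\frac{\alpha^2}{\theta_2}\leq\frac58,\qquad\Lambda\alpha^2\leq\frac{3721}{14400}<0.26 .
$$
The first of these follows from $315\kappa^2-532\kappa+265>0$, which holds because the discriminant is negative. Using $t\leq(1+t^2)/2$, we get
$$
C_1\geq3.375-2v-\tfrac\kappa2t^2(1+v)^2-0.66(1+v)(1-t^2)-\tfrac12\Lambda\phi\,(1+t^2).
$$
We check the right hand side, noting that $\phi'\geq-2$ on $[0,0.7]$.
\begin{itemize}
\item For $t=0$, it is at least $2.715-2.66v-0.7625\phi$. This decreases in $v$ and exceeds $0.19$ at $v=0.7$.
\item For $t=1$ and $\kappa=0$, it is at least $1.975-1.525\cdot\frac{32}{27}>0.16$.
\item For $t=\kappa=1$, it equals $3.375-2v-\frac12(1+v)^2-0.4\phi$. This decreases in $v$ and exceeds $0.18$ at $v=0.7$.
\end{itemize}
Finally,
$$
C_2\geq4v^2-2v+(1+v)\big(0.4+\tfrac{\kappa v}2\big)(1-v^2t^2)-\tfrac{5+\kappa}9\,t^2v^2(1+v)^2-\tfrac58v^2(1-t^2).
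$$
For $t=0$, the right hand side is at least $0.4-1.6v+3.375v^2$. For $t=1$, the coefficient of $\kappa$ is $v(1+v)^2\big(\frac{1-v}2-\frac v9\big)\geq0$, and the remaining part is
$$
0.4-1.6v+v^2\big(3.6-0.4v-\tfrac59(1+v)^2\big).
$$
The last bracket exceeds $1.7$. For both values of $t$, the right hand side is therefore at least $0.4(1-2v)^2\geq0$. \qed

\end{document}
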